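# Sharp bounds on the best counterfactual outcome under a time-varying treatment

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article studies the best outcome that a patient could have had under any course of a time-varying treatment. Its distribution is not identified, even by a sequentially randomized trial, because it depends on how the counterfactual outcomes are coupled. We find the sharp lower bound under no unmeasured confounding. The smallest possible probability that some course of treatment gives an outcome above $y$ equals the largest probability that a feasible dynamic regime does so. One counterfactual model attains this bound for all $y$ and after all patient histories. Treatment and covariates may change at arbitrary times, and no Markov, smoothness or positivity condition is needed. We also find the sharp lower bound on the fraction of patients whose outcome depends on treatment at all. In discrete time we describe the whole identified set and give the sharp upper bound.

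*Keywords:* Counterfactuals, coupling, dynamic treatment regimes, marked point processes, partial identification, probability of causation.

## 1. Introduction

When a patient does badly, it is natural to ask whether different care would have helped. Epidemiologists ask this about populations when they count preventable deaths, and courts ask it about individuals. It also sets the limit of personalized medicine, since no new biomarker can do better than give each patient the treatment that is best for him or her. Write $Y^a$ for the outcome under the course of treatment $a$. All these questions concern
$$Y^*=\sup_a Y^a .$$
Each patient follows only one course, so the data can at most bound the distribution of $Y^*$.

For a treatment chosen once, the bounds are classical. A trial identifies the distribution of each $Y^a$. The maximum is stochastically smallest when patients have the same rank under every treatment [Fréchet (1935)], and largest under the coupling of Lai and Robbins (1976). Robins and Greenland (1989) and Tian and Pearl (2000) derive the corresponding bounds on probabilities of causation. Li and Pearl (2024) consider more than two treatments.

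These results do not settle the problem when treatment varies over time. Two courses of treatment that agree until time $t$ must produce the same covariates until time $t$, and these covariates carry information about the outcome. The counterfactuals therefore cannot be coupled freely, and equal ranks are usually impossible.

Two approaches are available for such data. The first fixes a structural model with errors that are independent over time, and computes counterfactuals in it [Oberst and Sontag (2019), Tsirtsis, De and Gomez-Rodriguez (2021)]. The answer then depends on an untestable choice. The second optimizes numerically over structural models [Zhang, Tian and Bareinboim (2022), Haugh and Singal (2023), Duarte et al. (2024)]. It requires finitely many variables with finitely many values, and without further restrictions the number of response types grows doubly exponentially with the number of decisions. For continuous covariates and for continuous time, counterfactuals compatible with the data are known to exist [Gill and Robins (2001), Ryalen, Stensrud and Røysland (2026)]. To our knowledge, sharp bounds for $Y^*$ have not been available in either setting.

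In this article we prove that
$$\min_{\text{counterfactual models}}P(Y^*>y)\;=\;\sup_{\text{dynamic regimes }g}P^g(Y>y),\tag{1}$$
and that a single model attains the minimum for every $y$ (Theorem 6.1). The inequality "$\geq$" is to be expected: hindsight does at least as well as a rule that uses only the past. The content of (1) is that the data never imply more. In particular, for a binary outcome they never show that knowledge of the future would improve on optimal dynamic treatment. The same construction gives the smallest possible fraction of patients for whom treatment matters (Theorem 7.1). For discrete time we characterize all possible distributions of $Y^*$ (Theorem 8.1).

The proof draws the best attainable outcome first and generates the covariates afterward. Related stepwise couplings of interactive systems appear in cryptography and differential privacy [Lanzenberger and Maurer (2020), Vadhan and Zhang (2023)]. The main difficulty here is continuous time, where the occurrence of an event at time $t$ must be decided without using the treatment after $t$. We resolve it with shadows of measures. These were introduced for the convex order by Beiglböck and Juillet (2016); for the stochastic order, see Nutz and Wang (2022).

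## 2. Setting and notation

Patients are followed during $[0,1]$. A *treatment path* is a right-continuous step function $a$ on $[0,1)$ with finitely many jumps and values in a Polish space $\mathbb A$. Baseline covariates are recorded at time $0$. After that, *events* occur at times $0<T_1<T_2<\cdots$, with marks $Z_1,Z_2,\ldots$ in a Polish space $\mathcal Z\supset[0,1]$. An event may be a visit, a laboratory result or a change of disease state.

The last event takes place at time $1$, and its mark is the outcome $Y$. Large outcomes are good. After an increasing transformation we may suppose that $Y\in[0,1]$.

A *history* $h$ lists the baseline covariates, finitely many events, and the treatment on $[0,t_h)$. Here $t_h$ is the time of the latest event, or $0$ if there is none. We call $h$ *complete* if $t_h=1$. We write $H_n$ for the history after $n$ events, and put $H_{n+1}=H_n$ once $H_n$ is complete.

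At an incomplete history $h$, a *plan* $\alpha$ is a treatment path on $[t_h,1)$, to be followed until the next event. The distribution of the data is described by the distribution of $H_0$ and three kernels:

- $G(d\alpha\mid h)$, the distribution of the plan;
- $F(t\mid h,\alpha)$, the distribution function of the next event time, on $(t_h,1]$;
- $Q(dz\mid h,\alpha,t)$, the distribution of the mark if that event occurs at time $t$.

The next history $h'$ is obtained by appending $(t,z)$ and the restriction of $\alpha$ to $[t_h,t)$. We write $K(dh'\mid h,\alpha)$ for its distribution. We regard these kernels as given, since our subject is identification.

**Assumption 2.1 (Regularity).**

(a) $G$, $F$ and $Q$ are Borel measurable.

(b) $F(t\mid h,\alpha)$ and $Q(\cdot\mid h,\alpha,t)$ depend on $\alpha$ only through its restriction to $[t_h,t)$.

(c) Started from any history, the process almost surely reaches a complete history after finitely many events.

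This setting includes marked point processes in which treatment changes and covariate changes have bounded intensities that depend on the whole past. The plan is then the path that treatment would follow if no further event occurred. It also includes trials with fixed decision times, for which $F$ is degenerate.

**Example 2.2 (An aggressive drug).** While taking the drug, a patient in the initial state goes into remission at rate $\lambda$ and dies at rate $\lambda$. Without the drug the state does not change. Remission gives $Y=1$ and death gives $Y=0$. A patient still in the initial state at time $1$ has $Y=1$ with probability $p<1/2$, and $Y=0$ otherwise. The initial treatment is randomized, and the drug is then switched on and off at a constant positive rate.

## 3. Counterfactual models and no unmeasured confounding

A *record* consists of baseline covariates and a sequence of events. The sequence either ends at time $1$ or is infinite. The second possibility will have probability zero for the actual treatment.

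**Definition 3.1 (Counterfactual model).** A counterfactual model is a complete probability space with a sub-$\sigma$-algebra $\mathcal U$. It carries random plans $\alpha_0,\alpha_1,\ldots$ and, for every treatment path $a$, a record $L^a$ and an outcome $Y^a$. We require the following.

(a) $(L^a,Y^a)$ is $\mathcal U\otimes$Borel measurable in $(\omega,a)$. If $L^a$ has an event at time $1$, its mark is $Y^a$.

(b) For every $\omega$ and $t$, if $a=\tilde a$ on $[0,t)$, then $L^a$ and $L^{\tilde a}$ agree on $[0,t]$.

One may think of $\mathcal U$ as everything that determines how the patient responds to treatment. The actual histories are defined by consistency. $H_0$ consists of the baseline covariates. $H_{n+1}$ extends $H_n$ by the next event of $L^a$, where $a$ is the treatment in $H_n$ followed by $\alpha_n$. Put $\mathcal F_n=\sigma(H_n,\alpha_0,\ldots,\alpha_{n-1})$.

**Definition 3.2 (Compatibility).** A counterfactual model is *compatible* if $H_0$ has the given distribution and, whenever $H_n$ is incomplete,

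(a) given $\mathcal U$ and $\mathcal F_n$, the plan $\alpha_n$ has distribution $G(\cdot\mid H_n)$;

(b) given $\mathcal F_n$ and $\alpha_n$, the history $H_{n+1}$ has distribution $K(\cdot\mid H_n,\alpha_n)$.

Condition (a) is no unmeasured confounding, in the strong form that physical randomization guarantees. Condition (b) says that the model reproduces the data. As usual, covariates and outcome may have unmeasured common causes.

Fix a Borel set $\mathcal A$ of treatment paths that contains the actual path with probability one. It may be the set of all paths. Define $Y^*=\sup_{a\in\mathcal A}Y^a$. More generally, let $Y_n^*$ be the supremum over those $a\in\mathcal A$ that agree with the treatment in $H_n$. This is the best outcome still attainable after $n$ events. By the measurable projection theorem, $Y^*_n$ is measurable with respect to the completion of $\mathcal U\vee\mathcal F_n$.

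**Example 3.3 (Continuation of Example 2.2).** A common construction uses two independent Poisson processes of rate $\lambda$, one for remission and one for death. A point takes effect if the patient is then in the initial state and on the drug. An independent coin settles the outcome of those who remain in the initial state. With hindsight, one would give the drug only briefly, around a remission point. In this model, therefore,
$$P(Y^*=1)=1-(1-p)e^{-\lambda}.$$
For $\lambda=3$ and $p=0.4$ this is $0.97$. We will see that the same data are compatible with the value $0.50$.

## 4. Optimal regimes and a lower bound

A *feasible regime* $g$ replaces $G(d\alpha\mid h)$ by a probability kernel $w(\alpha\mid h)G(d\alpha\mid h)$. Here $w$ is Borel, and $w=1$ at all histories with more than some fixed number of events. We write $P^g$ for the resulting distribution, and $P^g_h$ if the process starts from $h$. This is the $g$-formula of Robins (1986). Feasible regimes are dominated by the observed treatment policy, which is why we need no positivity assumption. In a trial with fixed decision times and finitely many options, each with positive probability, every dynamic regime is feasible.

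For a Borel set $B\subset[0,1]$, put
$$V(B;h)=\sup_gP_h^g(Y\in B).$$
This is the value function of an optimal regime problem [Murphy (2003)], and it can be computed by dynamic programming. For complete $h$ with outcome $y$, let $V_k(B;h)=1_B(y)$ for all $k$. For incomplete $h$, let $V_0(B;h)=0$ and
$$V_{k+1}(B;h)=\operatorname*{ess\,sup}_{\alpha}\int V_k(B;h')\,K(dh'\mid h,\alpha),\tag{2}$$
where the essential supremum is with respect to $G(\cdot\mid h)$.

**Lemma 4.1.** *The functions $V_k(B;\cdot)$ are Borel and increase to $V(B;\cdot)$. Equation (2) holds with $V$ on both sides, and $\sup_gP^g(Y\in B)=EV(B;H_0)$.*

*Proof.* An essential supremum is a limit of $L^r$-norms, so $V_k$ is Borel. It increases with $k$, by induction.

Consider the probability that the history is complete within $k$ more events and has its outcome in $B$. By induction, this is at most $V_k(B;h)$ under every feasible regime. Conversely, at each of the next $k$ steps, condition $G$ on the plans that come within $\varepsilon$ of the corresponding essential supremum in (2). This regime is feasible and achieves at least $V_k(B;h)-k\varepsilon$. One such regime serves all histories with the same number of events.

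By Assumption 2.1(c), every feasible regime reaches a complete history. Now let $k\to\infty$, and note that essential suprema commute with increasing limits. ∎

**Proposition 4.2.** *In a compatible model, let $D_n$ be the event that $Y^a\in B$ for some $a\in\mathcal A$ that agrees with the treatment in $H_n$. Then*
$$P(D_n\mid\mathcal F_n)\geq V(B;H_n)\quad\text{a.s.}$$

*Proof.* We show by induction on $k$ that the inequality holds for all $n$ with $V_k$ in place of $V$. If $H_n$ is complete, then $D_n$ is the event $Y\in B$, up to a null set. This case is immediate, and so is the case $k=0$.

Let $H_n$ be incomplete. By Definition 3.2(a), $D_n$ is independent of $\alpha_n$ given $\mathcal F_n$. Since $D_{n+1}\subset D_n$,
$$P(D_n\mid\mathcal F_n)\geq E\bigl[P(D_{n+1}\mid\mathcal F_{n+1})\bigm|\mathcal F_n,\alpha_n\bigr]\geq\int V_k(B;h')\,K(dh'\mid H_n,\alpha_n).$$
The left-hand side is $\mathcal F_n$-measurable, and $\alpha_n$ has conditional distribution $G(\cdot\mid H_n)$. We may therefore take the essential supremum on the right, which gives $V_{k+1}(B;H_n)$. ∎

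## 5. Constructing counterfactuals without looking ahead

We will give each patient a hidden state that bounds all outcomes still attainable. It takes values in one of two ordered spaces.

- *Case I.* $E=[0,1]$, and $\preceq$ is the usual order.
- *Case II.* $E=[0,1]\cup\{2\}$, and $s\preceq s'$ means that $s=s'$ or $s'=2$. A state in $[0,1]$ fixes the outcome, and the state $2$ leaves it open.

For finite measures on $E$, we write $m\leq m'$ for setwise inequality and $|m|$ for the total mass. We write $m\preceq m'$ if $|m|=|m'|$ and

- in Case I, $m(y,\infty)\leq m'(y,\infty)$ for all $y$;
- in Case II, $m'\leq m$ on $[0,1]$.

In both cases $\preceq$ is given by countably many linear inequalities. Define $\ell:E\to[0,1]$ by $\ell(s)=s$ for $s\leq1$ and $\ell(2)=0$, so that $\ell(s)\preceq s$. Measurability of the maps below is checked in Appendix A.

**Lemma 5.1.** *There is a Borel map $\Phi$ with the following property. Let $\kappa$ be a probability on $E$, and let $\Pi$ be a probability on $\mathcal Z\times E$ whose second marginal $\pi$ satisfies $\pi\preceq\kappa$. If $S\sim\kappa$ and $U$ is an independent uniform variable, then $(Z,S')=\Phi(\kappa,\Pi,S,U)$ has distribution $\Pi$. Moreover, $S'\preceq S$ for all values of the arguments, also when $\pi\not\preceq\kappa$.*

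*Proof.* Split $U$ into two independent uniform variables. In Case I, use the first to randomize the rank of $S$ under $\kappa$ at atoms, and let $S'$ be the quantile of $\pi$ at that rank. In Case II, put $S'=S$ if $S\neq2$. Otherwise draw $S'$ from the normalization of $\pi-\kappa|_{[0,1]}$.

In both cases $S'\sim\pi$ and $S'\preceq S$ almost surely. Wherever this recipe is undefined or violates $S'\preceq S$, put $S'=S$. Use the second uniform variable to draw $Z$ from its conditional distribution given $S'$ under $\Pi$. ∎

With fixed event times, Lemma 5.1 would suffice. With random event times, one might try to treat the time as part of the mark. But then the occurrence of an event at time $t$ would depend on the whole plan, which violates Definition 3.1(b).

We therefore select patients for events gradually. Suppose that the current states have distribution $\nu$, and that the events so far call for new states distributed as a subprobability $m$. Each new state is taken from a patient with the lowest available state that is high enough. This keeps the high states in reserve for whatever the plan does later. The next lemma describes the reserve. In Case I it is $\nu$ minus the shadow of $m$.

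Call $m$ *admissible* for $\nu$ if $m\leq\mu$ for some probability $\mu\preceq\nu$.

**Lemma 5.2 (The reserve).** *There is a Borel map $(\nu,m)\mapsto\rho(\nu,m)$ into the measures on $E$ such that $\rho(\nu,0)=\nu$, and $\rho(\nu,m)=0$ for inadmissible $m$. For admissible $m\leq m'$, the difference $\rho(\nu,m)-\rho(\nu,m')$ is a nonnegative measure and*
$$m'-m\;\preceq\;\rho(\nu,m)-\rho(\nu,m').\tag{3}$$

In particular, $|\rho(\nu,m)|=1-|m|$ for admissible $m$. Since admissibility passes to smaller measures, $\rho(\nu,\cdot)$ is decreasing on the set of all subprobabilities.

*Proof. Case I.* For admissible $m$ and $y\in\mathbb R$, put
$$d(y)=\nu(y,\infty)-m(y,\infty),\qquad R(y)=\inf_{x\leq y}d(x).$$
The function $d$ is nonnegative and right-continuous. Hence $R$ is nonincreasing and right-continuous. It equals $1-|m|$ for $y<0$ and $0$ for $y\geq1$. Let $\rho(\nu,m)$ be the measure with tail function $R$.

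Let $R'$ be the function belonging to $m'$, and put $e(y)=(m'-m)(y,\infty)$. Because $e$ is nonincreasing,
$$R'(y)=\inf_{x\leq y}\{d(x)-e(x)\}\leq R(y)-e(y).$$
Thus $\Delta=R-R'$ satisfies $\Delta\geq e$, with equality for $y<0$. For $y<y'$, let $I$ be the infimum of $d$ over $(y,y']$. Then
$$R'(y')\geq\min\{R'(y),\,I-e(y)\}\geq\min\{R(y),I\}-\Delta(y)=R(y')-\Delta(y).$$
So $\Delta$ is nonincreasing, and it is the tail function of a nonnegative measure. The inequality $\Delta\geq e$ now gives (3).

*Case II.* For admissible $m$, let $\rho(\nu,m)=(\nu-m)^+$ on $[0,1]$. Choose its mass at $2$ so that the total mass is $1-|m|$. On $[0,1]$,
$$0\leq(\nu-m)^+-(\nu-m')^+\leq m'-m .$$
The difference $\rho(\nu,m)-\rho(\nu,m')$ has total mass $|m'-m|$. Its mass at $2$ is therefore nonnegative, and (3) holds. Finally, if $m\leq\mu\preceq\nu$, then $\rho(\nu,m)\geq\rho(\nu,\mu)=0$. ∎

Now let $(\nu_h)$ be a Borel family of probabilities on $E$, with $\nu_h=\delta_y$ if $h$ is complete with outcome $y$. Write
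$$\nu_{h,\alpha}=\int\nu_{h'}\,K(dh'\mid h,\alpha).$$
The next result generates one event. Parts (a) and (b) have no exceptional null sets. This matters because there are uncountably many plans.

**Proposition 5.3.** *There are Borel functions $T\in(t_h,1]$, $Z\in\mathcal Z$ and $S'\in E$ of $(h,\alpha,s,u,u')$, for incomplete $h$, with the following properties.*

(a) *Always $S'\preceq s$. If $T=1$, then $Z=\ell(S')$.*

(b) *If $\alpha=\tilde\alpha$ on $[t_h,t)$ and $T\leq t$ under $\alpha$, then $(T,Z,S')$ is the same under $\alpha$ and $\tilde\alpha$.*

(c) *Suppose that $\nu_{h,\alpha}\preceq\nu_h$. Substitute for $(s,u,u')$ independent variables $S\sim\nu_h$ and $U,U'$ uniform. Then $(T,Z,S')$ has distribution*
$$F(dt\mid h,\alpha)\,Q(dz\mid h,\alpha,t)\,\nu_{h'}(ds').$$

*Proof.* We first define the functions for all arguments, and then compute their distribution. Abbreviate $F=F(\cdot\mid h,\alpha)$ and put
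$$\Pi_t(dz,ds')=Q(dz\mid h,\alpha,t)\,\nu_{h'}(ds').$$
Let $\pi_t$ be the second marginal of $\Pi_t$, and let
$$m_t=\int_{(t_h,t]}\pi_r\,F(dr),\qquad \rho_t=\rho(\nu_h,m_t),$$
with $m_t=0$ for $t\leq t_h$. By Assumption 2.1(b), $\Pi_t$ and $(\rho_r)_{r\leq t}$ depend only on the restriction of $\alpha$ to $[t_h,t)$.

*The event time.* Let $f_t$ be a density of $\rho_t$ with respect to $\nu_h$. We would like the event to have occurred by time $t$ when $u\geq f_t(s)$. However, choosing versions of $f_t$ that are right-continuous in $t$ requires looking beyond $t$. We use local averages instead.

Let $\Lambda$ be the product of $\nu_h$ and the uniform distribution. Let $C_j$ be the half-open dyadic square of side $2^{-j}$ that contains $(s,u)$. With $0/0=0$, define
$$\theta_j(t)=\frac{\Lambda\{(x,v)\in C_j:\ v\geq f_t(x)\}}{\Lambda(C_j)},\qquad\theta(t)=\limsup_{j\to\infty}\theta_j(t).$$
These numbers do not depend on the version of $f_t$, and they are nondecreasing in $t$. If the set $\{t\in(t_h,1):\theta(t)>0\}$ has a smallest element, let $T$ be that element. Otherwise let $T=1$.

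*The mark and the new state.* Let $\kappa_t$ be the weak limit, as $j\to\infty$, of
$$\frac{\rho_{t-1/j}-\rho_t}{|\rho_{t-1/j}-\rho_t|}.\tag{4}$$
If a denominator vanishes or the limit does not exist, let $\kappa_t=\delta_0$. Put $(Z,S')=\Phi(\kappa_T,\Pi_T,s,u')$. If $T=1$, replace $Z$ by $\ell(S')$.

Part (a) follows from Lemma 5.1. For $t<1$, whether $T=t$ is determined by $(\theta(r))_{r\leq t}$. Also, $\kappa_t$ and $\Pi_t$ use only the plan before $t$. This proves (b), the case $t=1$ being trivial.

*The distribution.* Under the condition in (c), $m_t\leq m_1=\nu_{h,\alpha}\preceq\nu_h$. So every $m_t$ is admissible, and $|\rho_t|=1-F(t)$. The measures $\rho_t$ thus decrease from $\nu_h$ to $0$ and are right-continuous in total variation. Hence there is a probability on $E\times(t_h,1]$ that gives mass $\rho_t(B)$ to $B\times(t,1]$.

Disintegrating this probability gives, for this fixed plan, versions of $f_t(x)$ that are survival functions in $t$. Put $T^\circ=\min\{t:f_t(S)\leq U\}$. Then
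$$P(S\in B,\ T^\circ>t)=\rho_t(B),\tag{5}$$
and $T^\circ$ has distribution function $F$.

We claim that $T=T^\circ$ almost surely. Note that $\theta_j$ is the conditional distribution function of $T^\circ$ given the square $C_j$. By martingale convergence, $\theta(t)=1\{T^\circ\leq t\}$ almost surely for all rational $t$. By monotonicity, $\theta(t)=0$ for all $t<T^\circ$.

On the other hand, $P(\theta_j(T^\circ)\leq\varepsilon)\leq\varepsilon$, by the probability integral transform. Fatou's lemma gives
$$P(\theta(T^\circ)=0)\leq P(\theta_j(T^\circ)\leq\varepsilon\text{ for all large }j)\leq\varepsilon$$
for every $\varepsilon>0$. So $\theta(T^\circ)>0$ almost surely, and the claim follows.

By (5), the measure (4) is the conditional distribution of $S$ given $t-1/j<T\leq t$. Apply Lemma B.1 to $E[\varphi(S)\mid T=t]$ for a countable dense set of continuous functions $\varphi$ on $E$. This shows that $\kappa_t$ is a version of the conditional distribution of $S$ given $T=t$. For $t<t'$, relation (3) now reads
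$$\int_{(t,t']}\pi_r\,F(dr)\;\preceq\;\int_{(t,t']}\kappa_r\,F(dr).$$
The order is given by countably many linear inequalities, so $\pi_r\preceq\kappa_r$ for $F$-almost every $r$.

Lemma 5.1, applied conditionally on $T$, shows that $(Z,S')$ has conditional distribution $\Pi_T$. Under $\Pi_1$ we have $Z=S'$, so the final replacement of $Z$ almost surely changes nothing. ∎

**Theorem 5.4.** *Suppose that, for every incomplete $h$,*
$$\nu_{h,\alpha}\preceq\nu_h\quad\text{for }G(\cdot\mid h)\text{-almost every }\alpha.\tag{6}$$
*Then there is a compatible model with variables $S_0,S_1,\ldots$ such that $S_n$ has distribution $\nu_{H_n}$ given $\mathcal F_n$, and $Y^a\preceq S_n$ for every path $a$ that agrees with the treatment in $H_n$.*

*Proof.* Draw $H_0$, then $S_0$ from $\nu_{H_0}$, and then independent uniform variables $U_n,U_n'$ for $n\geq0$. Let $\mathcal U$ be generated by all of these.

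For a treatment path $a$, start from $(H_0^a,S_0^a)=(H_0,S_0)$. While $H_n^a$ is incomplete, apply Proposition 5.3 to $H^a_n$, the remaining part of $a$, and $(S_n^a,U_n,U_n')$. This yields the next event of $L^a$ and the state $S^a_{n+1}$. After completion, keep the state constant.

The states decrease. In both cases they converge to a limit that is $\preceq$ each of them. Put $Y^a=\ell(\lim_nS_n^a)$, so that $Y^a\preceq S_n^a$ for all $n$. Parts (a) and (b) of Proposition 5.3 give Definition 3.1, by induction on the number of events. They also show that $S_n^a$ does not change if $a$ is altered from the $n$th event time onward.

Generate the plans from $G$ with further independent uniform variables. Then Definition 3.2(a) holds. Let $S_n$ be the common value of $S_n^a$ over the paths that agree with the treatment in $H_n$.

Suppose that $S_n\sim\nu_{H_n}$ given $\mathcal F_n$, as is true for $n=0$. Given $\mathcal F_n$ and $\alpha_n$, the variables $S_n,U_n,U_n'$ are then independent, with the distributions required in Proposition 5.3(c). By (6), that result applies almost surely. So $(H_{n+1},S_{n+1})$ has conditional distribution
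$$K(dh'\mid H_n,\alpha_n)\,\nu_{h'}(ds').$$
This proves Definition 3.2(b) and completes the induction. ∎

## 6. The lower bound is sharp

**Theorem 6.1 (Best attainable outcome).** *Under Assumption 2.1, every compatible model satisfies, for all $y$ and $n$,*
$$P(Y^*>y)\geq\sup_gP^g(Y>y),\qquad P(Y_n^*>y\mid\mathcal F_n)\geq\sup_gP^g_{H_n}(Y>y)\quad\text{a.s.}$$
*There is one compatible model in which all these inequalities are equalities.*

*Proof.* The inequalities follow from Proposition 4.2 and Lemma 4.1, with $B$ the set of outcomes above $y$.

For fixed $h$, the function $y\mapsto\sup_gP_h^g(Y>y)$ is nonincreasing. It equals $1$ for $y<0$ and $0$ for $y\geq1$. It is right-continuous, since a supremum commutes with increasing limits. It is therefore the tail function of a probability $\nu_h$ on $[0,1]$.

By Lemma 4.1 the family $(\nu_h)$ is Borel. Equation (2) for $V$, used for all rational $y$, gives (6) in Case I. In the model of Theorem 5.4 we have $Y_n^*\leq S_n$, and $S_n\sim\nu_{H_n}$ given $\mathcal F_n$. This proves the reverse inequalities. ∎

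Since $Y\leq Y^*$, we obtain the following.

**Corollary 6.2.** *Write $v(y)=\sup_gP^g(Y>y)$. The following bounds hold in every compatible model, and one model attains them all.*

(a) *(Preventable failures.) If $P(Y\leq y)>0$, then*
$$P(Y^*>y\mid Y\leq y)\geq\frac{v(y)-P(Y>y)}{P(Y\leq y)}.$$

(b) *(Value of perfect personalization.)*
$$EY^*-\sup_gE^gY\geq\int_0^1\sup_gP^g(Y>y)\,dy-\sup_g\int_0^1P^g(Y>y)\,dy.$$

Part (a) extends the excess fraction bound for a point exposure, with the optimal dynamic regime as the reference. Part (b) says that the data reveal a gain from individual knowledge only to the extent that different thresholds call for different regimes.

**Example 6.3 (Continuation of Example 3.3).** The best regime gives the drug throughout. Its success probability is $v=\frac12-(\frac12-p)e^{-2\lambda}$, which is $0.50$ to two decimals for $\lambda=3$ and $p=0.4$.

The extremal model draws $S_0\in\{0,1\}$ with $P(S_0=1)=v$. Let $q_t=\exp(-2\lambda d_t)$, where $d_t$ is the time on the drug before $t$. For $t<1$, the reserve is
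$$\rho_t\{1\}=v-\tfrac12(1-q_t),\qquad\rho_t\{0\}=1-v-\tfrac12(1-q_t).$$
All remissions are thus taken from patients with $S_0=1$, and all deaths from patients with $S_0=0$. A patient with $S_0=1$ who is still in the initial state at time $1$ has $Y=1$ with probability $pq_1/\rho_{1-}\{1\}$. This probability equals $1$ if the drug was given throughout. No course of treatment helps a patient with $S_0=0$.

## 7. The fraction of patients for whom treatment matters

Call a patient *unaffected* if $Y^a$ is the same for all $a\in\mathcal A$. For variables that may be coupled freely, the largest probability that all coincide is the mass of the greatest measure below all their distributions [Thorisson (2000), Chapter 3]. The next theorem gives the answer for time-varying treatments.

**Theorem 7.1 (Unaffected patients).** *Let $\mu$ be the greatest measure on $[0,1]$ such that $\mu\leq P^g(Y\in\cdot)$ for all feasible regimes $g$. Under Assumption 2.1, the probability of being unaffected is at most $|\mu|$ in every compatible model, and it equals $|\mu|$ in some compatible model.*

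*Proof.* Let $\mathcal D_j$ be the $j$th dyadic partition of $[0,1]$. For a dyadic interval $J$, put
$$W(J;h)=\inf_gP^g_h(Y\in J)=1-V(J^c;h).$$
An infimum of measures is superadditive. Hence, for every finite union $I$ of dyadic intervals,
$$\mu_h(I)=\lim_{j\to\infty}\sum_{J\in\mathcal D_j,\;J\subset I}W(J;h)\tag{7}$$
exists as an eventually decreasing limit.

The set function $\mu_h$ is additive and is dominated by each $P^g_h(Y\in\cdot)$. It therefore extends to a measure below all of them. Any other such measure is at most $W(J;h)$ on each $J$, so $\mu_h$ is the greatest. The same formula describes $\mu$. By Lemma 4.1 and dominated convergence, $\mu=E\mu_{H_0}$.

For an unaffected patient, all outcomes lie in a single $J\in\mathcal D_j$. By Proposition 4.2 with $B=J^c$, the probability that all outcomes lie in $J$ is at most $EW(J;H_0)$. Summing over $J$ and letting $j\to\infty$ gives the bound $|\mu|$.

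Conversely, Lemma 4.1 shows that, for almost every $\alpha$ and all dyadic $J$,
$$W(J;h)\leq\int W(J;h')\,K(dh'\mid h,\alpha).$$
By (7), $\mu_h\leq\int\mu_{h'}\,K(dh'\mid h,\alpha)$. So the Borel family $\nu_h=\mu_h+(1-|\mu_h|)\delta_2$ satisfies (6) in Case II. In the model of Theorem 5.4, $Y^a=S_0$ for all $a$ whenever $S_0\neq2$. This event has probability $|\mu|$. ∎

**Corollary 7.2.**

(a) *For a binary outcome, the smallest possible fraction of patients for whom treatment matters is*
$$\sup_gP^g(Y=1)-\inf_gP^g(Y=1).$$

(b) *The outcome has the same distribution under all feasible regimes if and only if, in some compatible model, almost every patient is unaffected.*

Part (b) shows that, also in continuous time, the hypothesis of no individual effect has no observable consequences beyond the $g$-null hypothesis of Robins (1986).

Reversing the order in Theorem 6.1 gives the sharp stochastic upper bound for the worst outcome $\inf_aY^a$. For a point treatment, one coupling attains the bounds for both the best and the worst outcome. This already fails with two decisions.

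**Example 7.3 (Two decisions).** After the first decision a fair coin is observed. In the first arm, the coin determines whether the two options at the second decision give outcomes $(0,1)$ or $(\frac12,\frac12)$. In the second arm, it determines whether they give $(0,\frac12)$ or $(\frac12,1)$.

Within either arm, the best outcome is uniform on $\{\frac12,1\}$ and the worst is uniform on $\{0,\frac12\}$. To attain both bounds, a patient would need the same best and the same worst outcome in the two arms. The listed pairs make this impossible.

## 8. The identified set

When $\mathcal A$ contains all paths and $\mathbb A$ has at least two points, Theorem 6.1 already gives the whole identified set. Every distribution that stochastically dominates the lower bound is possible.

To see this, add two variables to $\mathcal U$ in the extremal model: $\tilde S\geq S_0$ with the desired distribution, and an independent uniform time $\tilde T$. Change the outcome to $\tilde S$ on all paths that jump at $\tilde T$. The actual process almost surely uses no such path. So the model remains compatible, and $Y^*=\tilde S$.

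With finitely many treatment sequences there are further restrictions. Suppose that events occur at the times $1/N,2/N,\ldots,1$ and that $\mathbb A$ is finite. Suppose also that $G(\cdot\mid h)$ is concentrated on the constant plans $a\in\mathbb A$ and gives each of them positive probability. Identify $\mathcal A$ with $\mathbb A^N$. For one decision and identically distributed outcomes, the following characterization is contained in Rychlik (1994).

**Theorem 8.1 (Discrete time).** *A probability $\nu$ is the distribution of $Y^*$ in some compatible model if and only if $\nu=E\nu_{H_0}$ for a Borel family of probabilities $(\nu_h)$ on $[0,1]$ with the following properties. For complete $h$ with outcome $y$, $\nu_h=\delta_y$. For almost every incomplete $h$, in the order of Case I,*
$$\nu_{h,a}\preceq\nu_h\quad\text{for all }a\in\mathbb A,\qquad\nu_h\leq\sum_{a\in\mathbb A}\nu_{h,a}.\tag{8}$$

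*Proof.* Take a compatible model, and let $\nu_h$ be the distribution of $Y_n^*$ given $H_n=h$. Write $Y_n^*=\max_aX_a$, where $X_a$ is the best outcome attainable if the next treatment is $a$.

The $X_a$ are determined by $\mathcal U$ and $H_n$, so they are independent of $\alpha_n$ given $H_n$. On the event $\alpha_n=a$ we have $X_a=Y^*_{n+1}$. Hence $X_a\sim\nu_{h,a}$ given $H_n=h$. A maximum is at least as large as each term and is equal to one of them. These two facts give (8).

Conversely, suppose that (8) holds at $h$, and let $S\sim\nu_h$. Let $p_a$ be the density of $\nu_{h,a}$ with respect to $\sum_b\nu_{h,b}$. Draw an index $J$ with $P(J=a\mid S)=p_a(S)$. By (8), the measure $\gamma_a=P(S\in\cdot,\,J=a)$ satisfies
$$\gamma_a\leq\nu_{h,a},\qquad\nu_{h,a}-\gamma_a\preceq\nu_h-\gamma_a .$$
On $\{J=a\}$ put $X_a=S$. On $\{J\neq a\}$ let $X_a$ be the image of $S$ under the randomized quantile transform from $\nu_h-\gamma_a$ to $\nu_{h,a}-\gamma_a$. Then $X_a\sim\nu_{h,a}$, and $\max_aX_a=S$ almost surely.

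For each $a$, draw the next mark conditionally on $X_a$, so that the next history and $X_a$ have joint distribution $K(dh'\mid h,a)\nu_{h'}(dx)$. Start from $S_0\sim\nu_{H_0}$ and repeat this step along every treatment sequence, with $X_a$ as the new state and with fresh randomization. By positivity, the null histories at which (8) fails are almost surely avoided along each of the finitely many sequences.

Under each sequence, the histories have transition kernel $K$ and the final state is the outcome. Backward induction gives $Y^*=S_0$ almost surely. Assigning treatment from $G$ by independent randomization makes the model compatible. ∎

If all variables take finitely many values, (8) is a system of linear inequalities. It has one unknown for each history and outcome value. The sharp bounds on $E\varphi(Y^*)$, for any function $\varphi$, are thus linear programs whose size is polynomial in that of the table of observed probabilities. For increasing $\varphi$ no optimization is needed.

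**Corollary 8.2.** *Let $\overline V(y;h)$ be the indicator that the outcome exceeds $y$ if $h$ is complete. Otherwise let*
$$\overline V(y;h)=\min\Bigl\{1,\ \sum_{a\in\mathbb A}\int\overline V(y;h')\,K(dh'\mid h,a)\Bigr\}.$$
*The possible values of $P(Y^*>y)$ form the interval*
$$\Bigl[\,\sup_gP^g(Y>y),\ E\overline V(y;H_0)\Bigr].$$
*Each endpoint is attained for all $y$ by a single model.*

*Proof.* By backward induction, the tail functions of any solution to (8) are at most $\overline V$. Moreover, $\overline V(\cdot;h)$ is itself a tail function. It is at least as large as each term of the sum, and its decrements are at most those of the sum. So it defines a solution to (8). The lower endpoint comes from Theorem 6.1. Intermediate values are attained because the solutions to (8) form a convex set. ∎

## 9. Discussion and extensions

The bounds do not depend on which version of no unmeasured confounding one prefers. The inequality in (1) holds whenever $P^g$ describes the outcome under regime $g$, because that outcome is one of the $Y^a$. The models that attain it satisfy the strong version in Definition 3.2(a). Every version between these two therefore gives the same sharp bound.

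Estimation reduces to a familiar problem. For each $y$, the lower bound is the value of an optimal regime for the binary outcome $1\{Y>y\}$. A lower confidence limit for the value of any feasible regime is a valid lower confidence limit for $P(Y^*>y)$. The regime may be learned from a separate sample. A poor choice makes the limit less informative but leaves it valid.

Theorem 6.1 also applies to stochastic control. There, the value of a problem is often bounded by revealing all randomness to the controller in advance [Brown, Smith and Sun (2010)]. This bound depends on how the randomness is represented. For an increasing utility $\varphi$, its smallest value over the representations of Section 3, without penalties, is the integral of $\varphi$ under the distribution with tail function $v$. For a success-or-failure objective, some representation leaves no gap.

Three limitations should be mentioned. First, covariates here change at isolated times, so continuously monitored diffusions are not covered. Second, we impose no smoothness of $Y^a$ in $a$. Such an assumption could raise the lower bound and make an upper bound informative in continuous time. Third, we allow unmeasured common causes of covariates and outcome. Requiring errors that are independent over time defines a smaller class of models, and we do not claim that the bounds are sharp in that class. Examples 3.3 and 6.3 show how strongly a conclusion can depend on choosing such a model.

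## Appendix A: Measurability

Treatment paths, plans and histories form standard Borel spaces, since each is described by finitely many coordinates. Spaces of subprobabilities carry the weak topology. Integrals of Borel functions against Borel kernels are Borel. Hence $\Pi_t$ and $m_t$ are Borel in $(h,\alpha,t)$.

If $m\ll\nu$ on $E$, the upper limit of the ratios $m(I)/\nu(I)$, over the dyadic intervals $I$ shrinking to $x$, is a density of $m$. It is jointly Borel in $(m,\nu,x)$. This covers the densities $f_t$ and $p_a$, the averages $\theta_j$, and the measure $(\nu-m)^+$.

The set of admissible pairs $(\nu,m)$ is closed. Indeed, both order relations on measures are closed, and the probabilities on $E$ form a compact set. By right-continuity, the infimum defining $R(y)$ may be taken over $y$ and the rationals below $y$. So $\rho$ is Borel.

Since $\theta$ is nondecreasing, $\inf\{t:\theta(t)>0\}$ can be computed along the rationals. Evaluating $\theta$ at this point decides whether the infimum is attained. Thus $T$ is Borel. So is $\kappa_t$, as the limit of a sequence of Borel maps on the set where that sequence converges.

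Lemma 5.1 and Theorem 8.1 use two standard facts about standard Borel spaces. A Borel kernel into a product can be disintegrated by a kernel that is jointly Borel in the parameter and the conditioning coordinate [Bertsekas and Shreve (1978), Proposition 7.27]. Every Borel kernel can be realized as a Borel function of its parameter and an independent uniform variable [Kallenberg (2002), Lemma 3.22].

## Appendix B: A differentiation result

**Lemma B.1.** *Let $F$ be a distribution function and $\psi$ a bounded Borel function. For $F$-almost every $t$, we have $F(t)>F(t-\varepsilon)$ for all $\varepsilon>0$, and*
$$\lim_{\varepsilon\downarrow0}\frac{1}{F(t)-F(t-\varepsilon)}\int_{(t-\varepsilon,t]}\psi\,dF=\psi(t).$$

*Proof.* The statement is clear at atoms. Let $F^{-1}$ be the quantile function, and let $u\in(0,1)$ be such that $t=F^{-1}(u)$ is not an atom. Then $F(t)=u$, and $F(t-\varepsilon)$ converges to $u$ from strictly below. The ratio is the average of $\psi\circ F^{-1}$ over $(F(t-\varepsilon),u]$. By Lebesgue's differentiation theorem, it converges to $\psi(F^{-1}(u))$ for almost every such $u$. ∎
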